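\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\codim}{\operatorname{codim}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{notation}[lemma]{Notation}

\begin{document}

\title{A short proof that very general hypersurfaces are algebraically hyperbolic outside their lines}
\author{Claude}
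\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset \PP^n$ be a very general hypersurface of degree $d\geq \frac{3n+2}{2}$. Coskun and Riedl showed that a curve $C\subset X$ either lies in the union of the lines on $X$ or satisfies $2g(C)-2\geq \deg C$. We give a short proof based on generic smoothness, one Lie bracket and adjunction. The same method recovers:
\begin{itemize}
\item their classification of $1$-clustered families of linear spaces;
\item their theorem that every rational curve on $X$ is a line when $d\geq \frac{3n}{2}$;
\item their results on rationally equivalent points and on entire curves.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

Lang's conjectures \cite{Lang} predict that on a variety of general type the failure of hyperbolicity is confined to a proper subvariety, which should contain every rational curve, elliptic curve and entire curve. For very general hypersurfaces of large enough degree, Coskun and Riedl \cite{CR} proved an algebraic form of this prediction in which the subvariety is the union of the lines. In this paper, we give a short and self-contained proof of their theorem.

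We work over $\CC$. Curves are integral, and $g(C)$ denotes the geometric genus. Following Demailly \cite{Demailly}, call a projective variety {\em algebraically hyperbolic outside} a closed subset $Z$ if, for some $\epsilon>0$, all curves $C\not\subset Z$ satisfy
$$2g(C)-2\geq \epsilon \deg C.$$

Throughout, $n\geq 3$ and $X\subset\PP^n$ is a very general hypersurface of degree $d$. Write $Z_L$ for the union of the lines on $X$. Write $Z_a$ for the set of points of $X$ on a line which either lies in $X$ or meets $X$ in at most $a$ points. A line of work going back to Clemens, Ein and Voisin, and recently completed by Lou and Zhao \cite{LouZhao}, determines when $Z$ can be taken to be empty. For $d\leq 2n-3$ this is impossible, because $X$ contains lines. The main theorem of \cite{CR} shows that, in a large range, the lines account for all the exceptions.

\medskip

\noindent{\bf Theorem \ref{thm-AH}.}
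{\it Suppose $d\geq \frac{3n+2}{2}$. Then $2g(C)-2\geq \deg C$ for every curve $C\subset X$ with $C\not\subset Z_L$. Hence $X$ is algebraically hyperbolic outside $Z_L$.}

\medskip

We know of two earlier routes to this statement. Coskun and Riedl classify $1$-clustered families by induction and Schubert calculus. They transfer the classification to hypersurfaces by gluing auxiliary hypersurfaces, and compute splitting types of logarithmic tangent bundles to place the curve in $Z_2$. Further dimension counts lift the curve to an osculation variety and bound its genus there.

The other route is the infinitesimal method of Voisin \cite{Voisin}, developed by Clemens \cite{Clemens}, Clemens and Ran \cite{ClemensRan} and Pacienza \cite{Pacienza}. Its most recent form is a theorem of Bastianelli and Pacienza on complete intersections \cite[Theorem E]{BP}, which includes Theorem \ref{thm-AH}. This method produces a line whose ideal is only partly tangent to the family of curves. One must prove that this part is integrable, and then give a separate argument for curves inside the osculation varieties.

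Our proof also recovers the other applications in \cite{CR}.

\medskip

\noindent{\bf Theorem \ref{thm-Chow}.}
{\it
\begin{enumerate}
\item If $k\geq 1$ and $d\geq \frac{3n+1-k}{2}$, then $Z_1$ contains every $k$-dimensional subvariety of $X$ whose points are all rationally equivalent in $X$.
\item If $d\geq \frac{3n}{2}$, then every rational curve on $X$ is a line.
\item If $d\geq \frac{3n+3}{2}$, then $Z_2$ contains every point of $X$ that is rationally equivalent to a different point.
\end{enumerate}}

\medskip

Part (1) is phrased in \cite{CR} in terms of a point equivalent to a $k$-dimensional family of points. As in the dimension count given there, we take the family to contain the point. The conditional result on entire curves is Theorem \ref{thm-GGL}, and the classification of $1$-clustered families is Theorem \ref{thm-clustered}. We do not treat the cohomology classes of $\ell$-clustered families, which play no role in these results.

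Our approach is to enlarge the ambient space before doing anything else. Suppose that curves with $2g(C)-2<\deg C$ sweep out a subvariety $\cB$ of the universal hypersurface in $\PP^n$. Let $\cB_k$ consist of the pointed hypersurfaces in $\PP^k$ with a linear section in $\cB$. The codimension of $\cB_k$ is a convex function of $k$. It is at most $n-2$ for $k=n$ and positive for $k=d-2$, so the bound on $d$ forces it to drop by exactly one from $k=d-3$ to $k=d-2$. This has two consequences in $\PP^{d-3}$. First, the {\em whole} ideal of a line is tangent to $\cB_{d-3}$, and integrability then takes a few lines. Second, either $\cB_{d-3}$ is the locus of lines, or the curves {\em cover} an osculation variety and adjunction alone bounds their genus.

The ingredients come from earlier work. Passing to a larger projective space is the technique of Riedl and Yang \cite{RiedlYang}, and the statement of Theorem \ref{thm-incidence} is modeled on \cite[Theorem 4.8]{CR}. Multiplication by general forms of degree $d-1$, the monotonicity of the resulting ranks, the line they produce and the orbit count in Corollary \ref{cor-roots} are in \cite[\S 3 and \S 6]{ClemensRan}; see also \cite{Clemens}. The Lie bracket is Voisin's \cite{Voisin}, and canonical classes of osculation varieties are computed in \cite{Voisin, ClemensRan, Pacienza, CR, BP}. Our contribution is the observation that in $\PP^{d-3}$ only the easiest case of Voisin's method occurs, and that the osculation varieties then need no further study.

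\subsection*{Organization of the paper} In \S\ref{sec-Prelim}, we set up notation and recall the genus bound for covering families. In \S\ref{sec-Clustered}, we prove the key lemma and deduce the classification of $1$-clustered families. In \S\ref{sec-Main}, we apply the lemma to pointed hypersurfaces. In \S\ref{sec-Z}, we bound the genus of curves covering an osculation variety, and \S\ref{sec-App} contains the applications. The proof of Theorem \ref{thm-AH} uses neither Theorem \ref{thm-clustered} nor any result of the papers cited above.

\section{Preliminaries}\label{sec-Prelim}

\subsection{Pointed hypersurfaces} We fix the degree $d$.

\begin{notation}
Let $S_k$ be the space of forms of degree $d$ on $\PP^k$, and let
$$\cU_k=\{(x,F)\in \PP^k\times S_k \mid F(x)=0\}.$$
An {\em invariant subvariety} of $\cU_k$ is an irreducible closed subvariety stable under $\GL_{k+1}$. Given an invariant subvariety $\cB\subset\cU_n$ and $k\geq n$, the {\em induced variety} $\cB_k\subset \cU_k$ consists of the pairs $(\iota(x),F)$, where $\iota:\CC^{n+1}\to\CC^{k+1}$ is a linear injection and $(x,F\circ\iota)\in\cB$. It is closed because Grassmannians are projective, and it is again an invariant subvariety.
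\end{notation}

\begin{fact}\label{fact-fiber}
Let $G'\subset G$ be connected algebraic groups. If $Y$ is an irreducible $G$-variety with an equivariant map to $G/G'$, then $Y\cong G\times^{G'}Y_0$, where $Y_0$ is the fiber over the base point. In particular, $Y_0$ is irreducible of codimension $\dim G/G'$.
\end{fact}

Regard $\PP^1\subset\PP^2\subset\cdots$ as coordinate subspaces, and let $p=[1:0:\dots:0]$. Let $W_k\subset S_k$ be the space of forms vanishing at $p$, and let $G_k\subset\GL_{k+1}$ be the stabilizer of $p$. By Fact \ref{fact-fiber}, taking the fiber over $p$ identifies invariant subvarieties of $\cU_k$ with irreducible closed $G_k$-stable subvarieties of $W_k$, preserving codimension. We write $B$ and $B_k$ for the fibers of $\cB$ and $\cB_k$. Then
$$B_k=G_k\cdot E_k,\qquad\text{where}\quad E_k=\{F\in W_k\mid F|_{\PP^n}\in B\}.$$

\subsection{Covering families} A {\em family of curves} in a variety $Y$ is a smooth projective family $\cC\to T$ of connected curves over a smooth irreducible base, with a morphism $\phi:\cC\to Y$ that is nonconstant on each fiber. It {\em covers} $Y$ if $\phi$ is dominant.

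\begin{lemma}\label{lem-cover}
If curves $C$ of genus $g$ cover a smooth variety $Y$, not necessarily projective, then $2g-2\geq K_Y\cdot C$.
\end{lemma}
\begin{proof}
For a general fiber $C$, the differential of $\phi$ gives a generically surjective map from the trivial bundle $N_{C/\cC}$ to $\phi^*T_Y|_C/T_C$. Hence the degree $2g-2-K_Y\cdot C$ of the latter sheaf is nonnegative.
\end{proof}

In our applications, $Y$ is the total space of the kernel of a surjection $S_k\otimes\OO_\Pi\to \cE$ of vector bundles on a smooth projective variety $\Pi$. Omitting pullbacks, we then have
\begin{equation}\label{eq-adj}
K_Y=K_\Pi+c_1(\cE).
\end{equation}
For example, $K_{\cU_k}=(d-k-1)H$, where $H$ is the hyperplane class.

\begin{lemma}\label{lem-spread}
Let $C$ be a curve of genus $g$ and degree $h$ on a very general hypersurface $V(F)\subset\PP^n$. Then $C\times\{F\}$ lies in an invariant subvariety $\cB\subset\cU_n$ of codimension at most $n-2$ such that every $\cB_k$ is covered by normalizations of curves of genus $g$ and degree $h$.
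\end{lemma}
\begin{proof}
Stratify the relative Hilbert schemes so that the universal curves can be normalized simultaneously. This gives countably many families of curves in $\cU_n$, in which every curve on every hypersurface appears. Since $F$ is very general, the family $\{C_t\subset V(F_t)\}_{t\in T}$ containing $C$ dominates $S_n$. Let $\cB$ be the closure of the union of the $\GL_{n+1}$-translates of these curves. Its general fiber over $S_n$ has positive dimension, so $\codim\cB\leq n-2$. The triples $(t,\iota,F')$ with $F'\in S_k$ and $F'\circ\iota=F_t$ form a smooth irreducible variety, and the curves $\iota(C_t)\times\{F'\}$ cover $\cB_k$.
\end{proof}

\section{Classification of $1$-clustered families}\label{sec-Clustered}

In this section, we prove the lemma on which everything else rests. Let $M\otimes A\to W$ be a surjection of finite-dimensional vector spaces, written as a product. For a subspace $M'\subset M$, let $M'A$ denote the image of $M'\otimes A$.

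\begin{lemma}\label{lem-key}
Let $B\subset W$ be an irreducible closed subvariety of codimension at least $2$. Suppose that for general $F\in B$ and every $P\in A$, the image of $MP$ in $N_F=W/T_FB$ has dimension at most $1$. Then at every smooth point $F$ of $B$,
$$M_F=\{L\in M\mid LA\subset T_FB\}$$
is a hyperplane in $M$, depending algebraically on $F$, and $F+M_FA\subset B$.
\end{lemma}
\begin{proof}
By semicontinuity, the maps $\mu_P:M\to N_F$, $L\mapsto LP$, have rank at most one at every smooth point $F$. If $\mu_P$ and $\mu_Q$ have distinct nonzero images, then they have the same kernel, for otherwise $\mu_{P+Q}$ has rank two. Such a pair exists, because the images span $N_F$ and $\dim N_F\geq 2$. Any nonzero $\mu_R$ has a different image from one member of the pair. Hence all the nonzero maps have the same kernel, and this hyperplane is $M_F$. As $F$ varies, it is the kernel of a bundle map of constant rank.

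Near a given smooth point, choose a basis $x_1,\dots,x_s$ of $M$ and regular functions $a_i$ on $B$ such that $M_F$ is spanned by the elements $y_i=x_i-a_i(F)x_1$, $2\leq i\leq s$. For $P,Q\in A$, the vector fields $u=y_iP$ and $v=y_jQ$ are tangent to $B$. Hence so is
$$[u,v]=v(a_i)\,x_1P-u(a_j)\,x_1Q.$$
Since $W=M_FA+x_1A$, the space $x_1A$ surjects onto $N_F$. Given $F$ and $P$, we can therefore choose $Q$ so that $x_1Q$ is not a multiple of $x_1P$ in $N_F$. It follows that $u(a_j)=0$ for all $i$, $j$ and $P$.

Now let $w=\sum y_iP_i$ with $P_i\in A$. The functions $a_j$, and hence $w$ itself, are constant along the integral curves of $w$. The integral curve through $F$ is thus an arc of the line $F+\CC\, w(F)$, so this line lies in $B$. Every element of $M_FA$ has the form $w(F)$, and the lemma follows.
\end{proof}

Let $B\subset\bG(k-1,n)$ be an irreducible closed subvariety of codimension $\epsilon$. Let $B^+\subset\bG(k,n)$ consist of the $k$-planes containing a member of $B$. Coskun and Riedl call $B$ {\em $1$-clustered} if $\codim B^+=\epsilon-1$. Equivalently, the general fiber of
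$$\pi:\{(b,c)\in B\times B^+\mid b\subset c\}\to B^+$$
has dimension $k-1$. The following is \cite[Theorem 3.7]{CR}. It is closely related to the work of Kohn and Mathews \cite{KohnMathews} on subvarieties of Grassmannians whose conormal vectors have rank one.

\begin{theorem}\label{thm-clustered}
If $B$ is $1$-clustered and $\epsilon\geq 2$, then $B$ consists of the $(k-1)$-planes meeting an irreducible variety $Z\subset\PP^n$ of dimension $n-k+1-\epsilon$. In particular, $\epsilon\leq n-k+1$.
\end{theorem}
\begin{proof}
Write $\CC^{n+1}=U\oplus A$ with $\dim U=k$, so that the chart $W=U^*\otimes A$ of graphs of linear maps $U\to A$ meets $B$. Take general $F\in B\cap W$ and $P\in A$, and let $c$ be the span of $P$ and the graph of $F$. The hyperplanes of $c$ in the chart form the affine space $F+U^*\otimes P$. Hence the kernel of $d\pi$ at $(F,c)$ is $T_FB\cap(U^*\otimes P)$, and by generic smoothness it has dimension $k-1$. So the image of $U^*\otimes P$ in $N_F$ has dimension $1$ for general $P$, hence at most $1$ for all $P$, and Lemma \ref{lem-key} applies with $M=U^*$.

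Write $M_F=z^\perp$ with $z\in U$, and let $\zeta(F)=[z+F(z)]\in\PP^n$. Then $F+M_F\otimes A$ is the set of all graphs through $\zeta(F)$, and it lies in $B$. At any smooth point $F'$ of $B$ in this set, $M_F\otimes A$ is tangent to $B$, so $M_{F'}=M_F$ and $\zeta(F')=\zeta(F)$. Thus each fiber of $\zeta$ is dense in the variety of $(k-1)$-planes through a point, which has codimension $n-k+1$. The closure $Z$ of the image of $\zeta$ therefore has dimension $n-k+1-\epsilon$. The irreducible variety of $(k-1)$-planes meeting $Z$ contains $B$, and its general member lies in $B$, so the two coincide.
\end{proof}

\section{Incidence argument}\label{sec-Main}

In this section, we show that if the codimension of $\cB_k$ decreases slowly, then $\cB_k$ is eventually defined by a condition on the restriction to a line.

\begin{theorem}\label{thm-incidence}
Let $\cB\subset\cU_n$ be an invariant subvariety and let $m\geq n$. Suppose that
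$$\cB_{m+1}\neq\cU_{m+1}\qquad\text{and}\qquad \codim\cB\leq 2(m+1-n).$$
Then there is an invariant subvariety $\FF\subset\cU_1$, with fiber $\Phi\subset W_1$ over $p$, such that:
\begin{enumerate}
\item $\cB_m=\FF_m$ and $\cB\subset\FF_n$;
\item for general $(x,F)\in\FF_m$, exactly one line $\ell\ni x$ satisfies $(x,F|_\ell)\in\FF$;
\item $\dim\Phi\leq d-m-1$.
\end{enumerate}
\end{theorem}
\begin{proof}
{\bf Step 1: The normal spaces.} Let $M$ be the space of linear forms on $\PP^n$ vanishing at $p$, and let $A$ be the space of forms of degree $d-1$ on $\PP^n$, so that $MA=W_n$. Take a general element of $E_{m+1}$. For $n\leq k\leq m+1$, let $F_k$ be its restriction to $\PP^k$, and for $k>n$ let $P_k=(\partial_kF_k)|_{\PP^n}$. Then $F_k$ is general in $E_k$, and $(F_n,P_{n+1},\dots,P_{m+1})$ is general in $B\times A^{m+1-n}$.

Apply generic smoothness to the equivariant map $G_k\times E_k\to B_k$. It shows that $F_k$ is a smooth point of $B_k$, with tangent space $T_{F_k}E_k+\operatorname{Lie}(G_k)F_k$. The first summand consists of all forms whose restriction to $\PP^n$ lies in $T_{F_n}B$. The second is spanned by $x_0\partial_0F_k$ and the forms $x_i\partial_jF_k$ with $i\geq 1$. On restriction to $\PP^n$, those with $j\leq n$ lie in $T_{F_n}B$, because $B$ is $G_n$-stable. Those with a given $j>n$ span $MP_j$. Hence restriction gives an isomorphism
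\begin{equation}\label{eq-normal}
N_k:=W_k/T_{F_k}B_k\ \cong\ W_n/(T_{F_n}B+MP_{n+1}+\dots+MP_k).
\end{equation}

{\bf Step 2: The last drop is one.} For $n\leq k\leq m$, let $\delta_k$ be the largest dimension of the image of $MP$ in $N_k$, as $P$ ranges over $A$. Since $P_{k+1}$ is general, $\dim N_{k+1}=\dim N_k-\delta_k$. Since $N_{k+1}$ is a quotient of $N_k$, the sequence $\delta_k$ is nonincreasing. By hypothesis $N_{m+1}\neq 0$, so
$$(m+1-n)\,\delta_m\leq \dim N_n-\dim N_{m+1}<2(m+1-n).$$
Thus $\delta_m\leq 1$. As $MA$ surjects onto $N_m\neq 0$, we get $\delta_m=1$ and $\dim N_m=\dim N_{m+1}+1\geq 2$.

{\bf Step 3: The line.} Consider the multiplication of linear forms on $\PP^m$ vanishing at $p$ by forms of degree $d-1$ on $\PP^m$. By \eqref{eq-normal} and Step 2, the hypotheses of Lemma \ref{lem-key} hold for $B_m\subset W_m$ at $F_m$. They also hold at the $G_m$-translates of $F_m$, and hence at a general point of $B_m$.

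At a smooth point $F$ of $B_m$, the hyperplane $M_F$ cuts out a line $\lambda(F)$ through $p$. Write $I_\ell\subset W_m$ for the space of forms vanishing on a line $\ell\ni p$. The lemma gives $F+I_{\lambda(F)}\subset B_m$. Conversely, if $F+I_\ell\subset B_m$, then $I_\ell\subset T_FB_m$, so the linear equations of $\ell$ lie in $M_F$. Therefore
\begin{equation}\label{eq-line}
\ell=\lambda(F)\quad\Longleftrightarrow\quad F+I_\ell\subset B_m.
\end{equation}

The map $\lambda$ is a $G_m$-equivariant morphism from the smooth locus of $B_m$ to the $\PP^{m-1}$ of lines through $p$. By Fact \ref{fact-fiber}, its fiber over the coordinate line $\PP^1$ is irreducible of codimension $m-1$ in $B_m$. By \eqref{eq-line}, the closure of this fiber is stable under translation by $I_{\PP^1}$. It therefore equals $\{F\in W_m\mid F|_{\PP^1}\in\Phi\}$ for an irreducible closed $G_1$-stable subvariety $\Phi\subset W_1$. Let $\FF\subset\cU_1$ correspond to $\Phi$. Then $\cB_m=\FF_m$, and (2) follows from \eqref{eq-line}. Since $\dim W_1=d$, we have
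$$2\leq\codim B_m=(d-\dim\Phi)-(m-1),$$
which is (3). Finally, $T_{F_m}B_m$ contains every form vanishing on $\PP^n$, so $x_{n+1},\dots,x_m\in M_{F_m}$. Hence $\lambda(F_m)\subset\PP^n$ and $(p,F_n)\in\FF_n$. As $F_n$ is general in $B$, we conclude that $\cB\subset\FF_n$.
\end{proof}

\begin{corollary}\label{cor-roots}
In Theorem \ref{thm-incidence}, suppose that $m=d-1-a$ with $a\in\{1,2\}$. Then either $\Phi=0$, or $\Phi$ is the closure of the $G_1$-orbit of a form with $j\leq a$ distinct roots. In particular, if $(x,F)\in\cB$, then $x$ lies in the locus $Z_a$ of $V(F)$.
\end{corollary}
\begin{proof}
The $G_1$-orbit of a nonzero form in $W_1$ with $j$ distinct roots has dimension $\min(j,3)$. Since $\dim\Phi\leq a\leq 2$, every nonzero form in $\Phi$ has at most $a$ roots. There are only finitely many orbits of such forms, so one orbit is dense in $\Phi$.
\end{proof}

\begin{remark}
Theorem \ref{thm-incidence} contains the trichotomy of \cite[Theorem 4.8]{CR}. Indeed, if $\cB_{m+1}\neq\cU_{m+1}$, then either $\codim\cB\geq 2(m+1-n)+1$ or $\cB_{m+1}=\FF_{m+1}$. When $\Phi=0$, the latter variety is the locus of points on lines contained in the hypersurface.
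\end{remark}

\section{Curves covering $Z_1$ and $Z_2$}\label{sec-Z}

In this section, we bound the genus of curves covering $\cB_m$. Part (2) of Theorem \ref{thm-incidence} lets us lift them to an osculation variety.

\begin{proposition}\label{prop-genus}
In the situation of Corollary \ref{cor-roots}, suppose that $m\geq 3$ and that $\cB_m$ is covered by normalizations of curves of genus $g$ and degree $h$.
\begin{enumerate}
\item If $\Phi\neq 0$, then $2g-2\geq h$.
\item If $\Phi=0$, then $g\geq 2$ or $h=1$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\sigma$ be the Pl\"ucker class on $\bG(1,m)$. Let $\cE$ be the bundle with fiber $H^0(\OO_\ell(d))$ at $\ell$, so that $c_1(\cE)=\binom{d+1}{2}\sigma$.

(1) Let $r_1,\dots,r_j$ be the multiplicities of the roots of a general form in $\Phi$, with $r_1$ the multiplicity at $p$. Let $\Pi$ be the $j$-fold fiber product of the universal line over $\bG(1,m)$. It parameterizes tuples $(\ell,q_1,\dots,q_j)$. Let $H_i$ be the pullback of the hyperplane class by $q_i$. Then
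$$K_\Pi=-(m+1)\sigma+\sum(\sigma-2H_i).$$
The linear forms on $\ell$ vanishing at $q_i$ form a line bundle of class $\sigma-H_i$. Hence the forms of degree $d$ vanishing on $\sum r_iq_i$ form a line subbundle $\cL\subset\cE$ of class $d\sigma-\sum r_iH_i$. The {\em osculation variety}
$$\Delta=\{(\ell,q_1,\dots,q_j,F)\in\Pi\times S_m\mid F|_\ell\in\cL\}$$
is the total space of the kernel of $S_m\otimes\OO_\Pi\to\cE/\cL$. By \eqref{eq-adj},
$$K_\Delta=\Big(\tbinom d2-m-1+j\Big)\sigma+\sum(r_i-2)H_i.$$

The map $\Delta\to\FF_m$ that remembers $(q_1,F)$ is proper and surjective. It is birational by Theorem \ref{thm-incidence} (2), since a nonzero $F|_\ell$ determines the remaining root. Our family $\cC\to\cB_m=\FF_m$ therefore lifts to $\Delta$ outside a subset of codimension two in $\cC$. After shrinking the base, we obtain a family covering $\Delta$. Let $C$ be its general member. By Lemma \ref{lem-cover}, $2g-2\geq K_\Delta\cdot C$. The classes $\sigma$ and $H_i$ are nonnegative on $C$, and $H_1\cdot C=h$.

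If $j=1$, then $3\leq m\leq d-2$, so $K_\Delta\cdot C\geq(d-2)h\geq h$.

If $j=2$, then $m=d-3$ and $d\geq 6$, so the coefficient of $\sigma$ is $\binom d2-d+4\geq 2d$. Since $C$ is general, $F|_\ell$ is a nonzero section of $\cL|_C$. Hence $d\,\sigma\cdot C\geq\sum r_iH_i\cdot C$, and
$$K_\Delta\cdot C\geq\sum(3r_i-2)H_i\cdot C\geq h.$$

(2) Let $\Delta=\{(\ell,F)\in\bG(1,m)\times S_m\mid F|_\ell=0\}$. By \eqref{eq-adj}, $K_\Delta=\big(\binom{d+1}{2}-m-1\big)\sigma$, which is a positive multiple of $\sigma$. The unique line defines a dominant rational map $\FF_m\dashrightarrow\Delta$. As $\Delta$ is proper over $S_m$, we again get a dominant morphism $\cC\to\Delta$ after shrinking the base. If it contracts the general curve $C$, then $C$ maps into a line and $h=1$. Otherwise $\sigma\cdot C>0$, because $F$ is constant on $C$, and Lemma \ref{lem-cover} gives $2g-2>0$.
\end{proof}

\section{Applications}\label{sec-App}

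We can now prove the main theorem. Recall that $X=V(F)\subset\PP^n$ is very general of degree $d$.

\begin{theorem}\label{thm-AH}
Suppose $d\geq \frac{3n+2}{2}$. Then $2g(C)-2\geq \deg C$ for every curve $C\subset X$ with $C\not\subset Z_L$. Hence $X$ is algebraically hyperbolic outside $Z_L$.
\end{theorem}
\begin{proof}
Suppose that $2g(C)-2<\deg C$, and let $\cB$ be given by Lemma \ref{lem-spread}. Since $K_{\cU_{d-2}}=H$, Lemma \ref{lem-cover} shows that $\cB_{d-2}\neq\cU_{d-2}$. The bound on $d$ gives
$$\codim\cB\leq n-2\leq 2(d-2-n).$$
In particular $d-3\geq n$, and Theorem \ref{thm-incidence} applies with $m=d-3$. By Proposition \ref{prop-genus} (1), we must have $\Phi=0$. The inclusion $C\times\{F\}\subset\cB\subset\FF_n$ now says that every point of $C$ lies on a line contained in $X$.
\end{proof}

For the remaining applications, we replace Lemma \ref{lem-spread} by the following lemma.

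\begin{lemma}\label{lem-small}
Let $a\in\{1,2\}$ with $d-a\geq n$, and fix proper closed subsets $D_1,D_2,\dots$ of $\cU_{d-a}$. Let $Y$ be an irreducible subvariety of the very general hypersurface $X=V(F)$, or the image of an entire curve in $X$. Suppose that $(\iota(y),F')\in\bigcup D_i$ whenever $y\in Y$, $F'\circ\iota=F$ and $V(F')\subset\PP^{d-a}$ is smooth. If the Zariski closure of $Y$ has dimension at least $n-1-2(d-a-n)$, then $Y\subset Z_a$.
\end{lemma}
\begin{proof}
Let $D_i'\subset\cU_n$ consist of the pairs $(x,f)$ such that $(\iota(x),F')\in D_i$ for all $\iota$ and $F'$ with $F'\circ\iota=f$. This set is closed and $\GL_{n+1}$-stable.

The triples $(y,\iota,F')$ with $y\in Y$ and $F'\circ\iota=F$ are parameterized by an irreducible variety or a connected complex manifold. By Bertini's theorem, $V(F')$ is smooth on a dense open subset of it. By Baire's theorem, all the triples then map into a single $D_i$. So $Y\times\{F\}$ lies in a component $\cB$ of $D_i'$, which is an invariant subvariety with $\cB_{d-a}\subset D_i$.

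There are only countably many such components. Since $F$ is very general, $\cB$ dominates $S_n$ and its fiber over $F$ has the generic dimension. Hence $\codim\cB\leq n-1-\dim\overline Y\leq 2(d-a-n)$. As $\cB\neq\cU_n$, this forces $d-a>n$. Now apply Corollary \ref{cor-roots}.
\end{proof}

We also need two classical facts, due to Mumford and Roitman \cite{Mumford, Roitman}.
\begin{enumerate}
\item[(a)] In a smooth projective family, the pairs of rationally equivalent points on the fibers form a countable union of closed subvarieties of the fiber square.
\item[(b)] Let $\alpha,\beta:T\to V$ be morphisms from a smooth variety to a smooth projective variety. If $\alpha(t)$ and $\beta(t)$ are rationally equivalent for all $t$, then $\alpha^*\omega=\beta^*\omega$ for every holomorphic form $\omega$ on $V$.
\end{enumerate}

\begin{theorem}\label{thm-Chow}
\leavevmode
\begin{enumerate}
\item If $k\geq 1$ and $d\geq \frac{3n+1-k}{2}$, then $Z_1$ contains every $k$-dimensional subvariety of $X$ whose points are all rationally equivalent in $X$.
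\item If $d\geq \frac{3n}{2}$, then every rational curve on $X$ is a line.
\item If $d\geq \frac{3n+3}{2}$, then $Z_2$ contains every point of $X$ that is rationally equivalent to a different point.
\end{enumerate}
\end{theorem}
\begin{proof}
For (2), apply Lemma \ref{lem-spread} to a rational curve. Since $K_{\cU_{d-1}}=0$, Lemma \ref{lem-cover} gives $\cB_{d-1}\neq\cU_{d-1}$. Moreover, $\codim\cB\leq n-2\leq 2(d-1-n)$. Theorem \ref{thm-incidence} applies with $m=d-2$, and Proposition \ref{prop-genus} shows that the curve has degree $1$.

For (1) and (3), take $a=1$ and $a=2$, respectively. In (1) we may assume $k\leq n-1$, so $d-a\geq n$ in both cases. Let $\Gamma_i$ be the irreducible varieties given by (a) for the family of smooth hypersurfaces of degree $d$ in $\PP^{d-a}$. Suppose that the first projection $\Gamma_i\to\cU_{d-a}$ is dominant. For a general hypersurface $V$, let $T\subset V\times V$ be the smooth locus of a component of the fiber of $\Gamma_i$, with projections $\alpha$ and $\beta$. Then $\alpha$ is dominant, so by (b) we have $\alpha^*\omega=\beta^*\omega\neq 0$ for every nonzero $\omega\in H^0(K_V)$.

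If $a=1$, then $K_V$ is trivial. At a general point of $T$, the kernel of $\alpha^*\omega$ equals both $\ker d\alpha$ and $\ker d\beta$, so it is zero. Thus a dominant projection $\Gamma_i\to\cU_{d-1}$ is generically finite. For every $i$, the locus over which $\Gamma_i$ has positive-dimensional fibers therefore lies in a proper closed subset $D_i$. Let $Y$ be the subvariety in (1). Rational equivalence is preserved by the inclusion $\iota:X\to V(F')$, so each $\{\iota(y)\}\times\iota(Y)$ lies in some $\Gamma_i$. Lemma \ref{lem-small} now gives (1).

If $a=2$, then $K_V=\OO_V(1)$ is very ample, and taking ratios of forms gives $\alpha=\beta$. Thus only the diagonal dominates $\cU_{d-2}$. Let the $D_i$ be the closures of the images of the other $\Gamma_i$. Lemma \ref{lem-small}, with $Y$ a point, gives (3).
\end{proof}

The hypothesis of the last theorem is the relative form of the Green--Griffiths--Lang Conjecture assumed in \cite{CR}. We need it only in $\PP^{d-2}$.

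\begin{theorem}\label{thm-GGL}
Let $d\geq\frac{3n+2}{2}$. Assume that some countable union of proper closed subsets of $\cU_{d-2}$ contains every nonconstant entire curve on every smooth hypersurface of degree $d$ in $\PP^{d-2}$. Then every nonconstant entire curve on $X$ lies in $Z_2$.
\end{theorem}
\begin{proof}
Apply Lemma \ref{lem-small} with $a=2$, noting that $n-1-2(d-2-n)\leq 1$.
\end{proof}

\end{document}
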